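\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{examples}{Examples}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\Theta}
\newcommand{\m}{\mathfrak m}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}

\title{\bf The isomorphism problem for derivation algebras\\ of affine toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

By work of Siebert \cite{Si} and of Hauser and M\"uller \cite{HM}, a normal affine variety in characteristic 0 can be recovered from its Lie algebra of vector fields. Skryabin \cite{Sk} has results of this kind for vector fields without common zeros. Non-normal toric varieties were taken up by Campillo, Grabowski and M\"uller \cite{CGM}. They work over an algebraically closed field $k$ of characteristic 0, with simplicial semigroups $S\subseteq\N^n$ whose ring $k[S]$ is Buchsbaum. Their main theorem says that, within this class, $\T(S)=\Der k[S]$ determines a certain semigroup $\tilde S\supseteq S$. In the Cohen--Macaulay case of rank $\ge2$ one has $\tilde S=S$.

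We drop the hypotheses on the semigroup and on the field, and we find a complete invariant. Let $k$ be any field, of characteristic $p\ge0$. Let $S$ be any affine semigroup, possibly with units, and let $G$ be the lattice it generates, of rank $n$. For $\la\in G$ put
\[
E_\la(S)=\text{the span in $G\otimes k$ of }\{s\in S:\ \la+s\notin S\}.
\]
Our main result (Theorem 2) is that, for $p=0$ or $p^n>4$, two Lie algebras $\T(S_1)$ and $\T(S_2)$ are isomorphic if and only if some isomorphism of lattices matches the two families $(E_\la)$. In particular $\T(S)$ determines $\tilde S$. The restriction on $p$ is exact: the statement is false in each of the three cases with $1<p^n\le4$.

In characteristic 0 the second variety need not be assumed toric. A toric variety that is Cohen--Macaulay of dimension $\ge2$, or merely of depth $\ge2$ at all closed points, is determined by its Lie algebra among all affine varieties with that property. We decide when it is determined among all affine varieties whatsoever. The answer resembles the one found by D\'iaz, Liendo and Regeta \cite{DLR} for automorphism groups of normal toric varieties. Examples show that the Cohen--Macaulay statement fails in every positive characteristic, and that it fails for non-toric surfaces in characteristic 0. Finally, for every $S$ in characteristic 0, we describe the automorphisms of $\T(S)$ and show that its derivations are inner. This extends the other two theorems of \cite{CGM}.

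The proof has two parts. First, an isomorphism of Lie algebras comes from an isomorphism of function fields. In characteristic 0 we follow the method of Grabowski \cite{Gr} and Siebert \cite{Si} and make no claim of novelty for this step. In characteristic $p$ we use the centroid and a rigidity property of Jacobson--Witt algebras, whose automorphisms were studied by Jacobson and by Waterhouse \cite{Wa}. Second, the isomorphism of function fields is replaced by a monomial one without losing track of the Lie algebras. The use of conjugacy of tori for such a purpose goes back to Demushkin and Gubeladze \cite{Gu}. Here it is applied over an imperfect function field and combined with passage to initial forms.

\section{The root space decomposition}

An \emph{affine domain} is a finitely generated $k$-algebra that remains a domain over the algebraic closure of $k$. Derivations and isomorphisms are $k$-linear, and a ring isomorphism $\phi$ acts on derivations by $\phi^\sharp(D)=\phi D\phi^{-1}$. We call a number $n\ge1$ \emph{admissible} if $p=0$ or $p^n>4$.

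An \emph{affine semigroup} is a finitely generated submonoid $S\ne0$ of a free abelian group. Write $G=G(S)$ for the group it generates and $\bar S$ for its saturation in $G$, so that $k[\bar S]$ is the normalization of $k[S]$. We call $S$ \emph{positive} if $0$ is its only unit. In that case $\m$ is the ideal spanned by the $t^s$ with $s\ne0$. As in \cite{CGM}, $S$ is a \emph{product along a line} if $S\simeq\N\oplus S_0$. An isomorphism $\gamma$ of lattices is identified with the ring isomorphism $t^\la\mapsto t^{\gamma\la}$.

For $v\in\Hom(G,k)$ define $D_v(t^s)=v(s)t^s$. These derivations form an abelian subalgebra $H$ of $\T(S)$.

\begin{proposition}
We have $\T(S)=\bigoplus_{\la\in G}\T_\la$, where $\T_\la=\{t^\la D_v:\ v(E_\la(S))=0\}$. An isomorphism $\gamma:G(S_1)\to G(S_2)$ satisfies $\gamma^\sharp\T(S_1)=\T(S_2)$ if and only if $\gamma E_\la(S_1)=E_{\gamma\la}(S_2)$ for all $\la$.
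\end{proposition}

\begin{proof}
A derivation of $k[S]$ extends to the localization $k[G]$, where it is a finite sum $\sum t^\la D_{v_\la}$. This sum sends $t^s$ to $\sum v_\la(s)t^{\la+s}$. Both assertions follow.
\end{proof}

For $p=0$ the $\T_\la$ are the root spaces of $H$. Now let $A$ be any affine domain of positive dimension, with quotient field $K$. Let $I_A$ be the ideal generated by all $D(a)$ with $D\in\Der A$ and $a\in A$, and put
\[
\tilde A=\{f\in K:\ f\Der A\subseteq\Der A\}.
\]
We shall often use the identity
\begin{equation}\label{leib}
[D,fY]=D(f)Y+f[D,Y].
\end{equation}

\begin{proposition}
{\rm(i)} The ring $\tilde A$ is finite over $A$ and stable under $\Der A$. It equals $A:_KI_A$, so that $\tilde A/A\simeq\operatorname{Ext}^1_A(A/I_A,A)$.

{\rm(ii)} If $A=k[S]$, then $\tilde A=k[\tilde S]$ for an affine semigroup $S\subseteq\tilde S\subseteq\bar S$, namely
\[
\tilde S=\{\mu\in G:\ E_{\la+\mu}(S)\subseteq E_\la(S)\text{ for all }\la\}.
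\]
\end{proposition}

\begin{proof}
The $A$-module $\Der A$ is finitely generated, torsion-free and nonzero. Hence $\tilde A$ is integral over $A$, and therefore finite. Stability follows from \eqref{leib}, and $\tilde A=A:_KI_A$ restates the definition. In (ii) we have $\tilde A\subseteq k[G]$, and Proposition 1 applies term by term.
\end{proof}

In characteristic 0 this is the semigroup $\tilde S$ of \cite{CGM}:

\begin{proposition}
Let $p=0$ and $A=k[S]$. Then
\[
\tilde S=\{\la\in\bar S:\ \la+(S\setminus\{0\})\subseteq S\}.
\]
If $S$ is not positive or is a product along a line, then $I_A=A$ and $\tilde S=S$. Otherwise $I_A=\m$, and $\tilde S=S$ if and only if $\operatorname{depth}A_\m\ge2$.
\end{proposition}

\begin{proof}
The ideal $I_A$ is monomial and contains all $t^s$ with $s\ne0$. It is clearly the unit ideal in the two cases named. In these cases an element $\la$ of the displayed set lies in $S$: add to it a nonzero unit, respectively the generator of the summand $\N$.

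Conversely, let $S$ be positive and $1\in I_A$. Then there are $s\in S$ and $D=t^{-s}D_v\in\T(S)$ with $v(s)=1$. For $r\in S$ we have
\[
D^j(t^r)=v(r)(v(r)-1)\cdots(v(r)-j+1)\,t^{r-js}.
\]
By positivity $r-js\notin S$ for large $j$. Hence $v(r)\in\N$, and taking $j=v(r)$ gives $r-v(r)s\in S$. Thus $S=\N s\oplus(S\cap\ker v)$.

In all remaining cases $I_A=\m$, and Proposition 2 gives the assertions.
\end{proof}

\section{Reconstruction of the function field}

We begin with the fact needed in characteristic $p$. Let $\kappa$ be a field of characteristic $p>0$, let $O=\kappa[x_1,\dots,x_n]/(x_1^p,\dots,x_n^p)$, and let $W=\Der_\kappa O$. The Lie algebra $W$ is simple unless $p=2$ and $n=1$ \cite[Chapter 4, Theorem 2.4]{SF}. The fields vanishing at the origin form a subalgebra $W_{(0)}$ of codimension $n$.

\begin{proposition}
If $p^n>4$, then $W_{(0)}$ is the only proper subalgebra of $W$ of codimension at most $n$.
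\end{proposition}

\begin{proof}
Let $M$ be another one. Passing to terms of lowest degree, we may assume that $M$ is graded. Its constant fields form a nonzero space, which after a linear change of variables is spanned by $\pa_1,\dots,\pa_r$.

Suppose $r<n$. The intersection of $M$ with $\bigoplus_{j>r}\kappa[x_1,\dots,x_r]\pa_j$ is stable under the commuting nilpotent operators $\ad\pa_1,\dots,\ad\pa_r$. It contains no nonzero constant field, so it is zero. Therefore
\[
n\ge(n-r)p^r\ge(n-r)(r+1)\ge n.
\]
Equality forces $p=n=2$, which is excluded. So $r=n$.

Since $\dim M\ge np^n-n>n^2$, the action of $M$ on $W/M$ has nonzero kernel. This kernel is stable under all $\ad\pa_i$, so it contains a nonzero constant field, say $\pa_1$. Thus $M$ contains $[\pa_1,W]$, which is spanned by the monomial fields of degree at most $p-2$ in $x_1$. We derive the contradiction $M=W$. Let $O'$ and $W'$ be formed like $O$ and $W$ from the variables $x_2,\dots,x_n$.

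Let $p\ge3$. Then $x_1^2\pa_1\in M$. This is clear for $p\ge5$. For $p=3$ we have $n\ge2$ and $[x_1\pa_2,x_1x_2\pa_1]=x_1^2\pa_1-x_1x_2\pa_2$. The missing fields are now obtained from
\[
[x_1^2\pa_1,\,x_1^{p-2}g\pa_j]=-2(1+\delta_{1j})\,x_1^{p-1}g\pa_j,\qquad g\in O'.
\]

Let $p=2$, so that $n\ge3$ and $M\supseteq O'\pa_1\oplus W'$. The $D\in W'$ with $x_1D\in M+x_1O'\pa_1$ form an ideal of $W'$. It is nonzero because $\dim W'>n$, so it equals $W'$. If $x_1D+x_1g\pa_1\in M$ with $g\in O'$, then
\[
[x_2\pa_1,\,x_1D+x_1g\pa_1]=x_2D+x_2g\pa_1-x_1D(x_2)\pa_1
\]
shows that $x_1D(x_2)\pa_1\in M$. Hence $M$ contains $x_1O'\pa_1$, and then also $x_1W'$.
\end{proof}

In characteristic 0 we use the following results of Seidenberg \cite{Se1,Se2}. A derivation of an affine domain preserves the normalization, the radical ideal of the singular locus, and each minimal prime of any ideal that it preserves.

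\begin{theorem}
Let $A_1,A_2$ be affine domains with quotient fields $K_1,K_2$, and let $\dim A_1$ be admissible. Every isomorphism $\Phi:\Der A_1\to\Der A_2$ equals $\phi^\sharp$ for a unique isomorphism $\phi:K_1\to K_2$. Moreover $\phi(\tilde A_1)=\tilde A_2$.
\end{theorem}

\begin{proof}
Put $L_i=\Der A_i$, $X_i=\Spec A_i$ and $n_i=\dim A_i$. Since $L_2\neq0$ we have $n_2\ge1$. If $\Phi=\phi^\sharp$, then
\begin{equation}\label{semi}
\Phi(fD)=\phi(f)\Phi(D)\qquad\text{whenever $f\in K_1$ and $D,fD\in L_1$.}
\end{equation}
This gives uniqueness and the last assertion. It also shows that an isomorphism $\phi$ found over the algebraic closure is defined over $k$. So let $k$ be algebraically closed.

\smallskip
\emph{Characteristic 0.} For a smooth closed point $x\in X_i$, the fields vanishing at $x$ form a subalgebra $L_{i,x}$ of codimension $n_i$. It contains no nonzero ideal of $L_i$, because a positive order of vanishing at $x$ can be lowered by bracketing with a suitable element of $L_i$. Fix a smooth closed point $y\in X_2$ and put
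\[
M=\Phi^{-1}(L_{2,y}),\qquad J=\{f\in A_1:\ fL_1\subseteq M\}.
\]
Then $J$ is a proper ideal, and it is $M$-stable by \eqref{leib}.

We claim that $J\ne0$. The space $M'=\{D\in M:[D,L_1]\subseteq M\}$ has finite codimension in $L_1$. Choose $D\in M'$ and $g\in A_1$ with $D(g)\ne0$. Some nonconstant polynomial $f$ in $g$ satisfies $fD\in M'$, and then $D(f)\ne0$. For all $Y\in L_1$, the element
\[
\theta(Y)=[D,fY]-[fD,Y]=D(f)Y+Y(f)D
\]
lies in $M$. So does $\theta(D(f)Y)-\frac12\theta(Y(f)D)=D(f)^2Y$. Thus $D(f)^2\in J$.

Let $\mathfrak j$ be the radical ideal of the singular locus of $X_1$. Every $\mathfrak j^NL_1$ is a nonzero ideal of $L_1$, so $J$ contains no power of $\mathfrak j$. Hence some minimal prime $P$ of $J$ defines a subvariety meeting the smooth locus. This prime is nonzero and $M$-stable. Choose $g\in P$ whose differential is nonzero at a point of that subvariety which is smooth in $X_1$. The $A_1$-linear map $L_1\to A_1/P$, $D\mapsto D(g)$, is nonzero and kills $M$. So the domain $A_1/P$ has a nonzero finite-dimensional ideal. Therefore $P$ is a smooth closed point $x=x(y)$, and $M\subseteq L_{1,x}$. It follows that $n_1\le n_2$. By symmetry $n_1=n_2$, and so $M=L_{1,x}$.

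For $f\in A_1$ and $0\ne D\in L_1$ we have $(f-f(x))D\in M$, that is,
\[
\Phi(fD)(y)=f(x(y))\,\Phi(D)(y).
\]
As this holds for all smooth $y$, we get $\Phi(fD)=\phi(f)\Phi(D)$ with $\phi(f)\in K_2$. On a dense open set $\phi(f)(y)=f(x(y))$. So $\phi(f)$ is independent of $D$, and $\phi$ is an algebra homomorphism. It is injective because $\Phi$ is. Its extension to $K_1$ satisfies \eqref{semi}, and the same construction for $\Phi^{-1}$ gives its inverse. Applying $\Phi$ to \eqref{leib} yields $\phi(Df)=\Phi(D)(\phi f)$, so $\Phi=\phi^\sharp$.

\smallskip
\emph{Characteristic $p$.} Since $K_i=K_i^pA_i$, we have $K_i^pL_i=\Der K_i$. Let $z_1,\dots,z_{n_i}$ be a $p$-basis of $K_i$. The elements $x_j=1\otimes z_j-z_j\otimes1$ identify $K_i\otimes_{K_i^p}K_i$ with the algebra $O$ over $\kappa=K_i$. They identify $K_i\otimes_{K_i^p}\Der K_i$ with $W$, and $W_{(0)}$ becomes the kernel of $f\otimes D\mapsto fD$. In particular $\Der K_1$ is absolutely simple over $K_1^p$, and $L_1$ is not solvable. This excludes $p=2$, $n_2=1$. So $\Der K_2$ is absolutely simple over $K_2^p$ as well.

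Let $C_i$ be the centroid of $L_i$, the ring of linear maps commuting with all $\ad D$. It contains $A_i^p$. It is commutative because $L_i$ has zero centre. Its elements therefore extend $K_i^p$-linearly to $\Der K_i$, where they act as scalars by absolute simplicity. Thus $A_i^p\subseteq C_i\subseteq K_i^p$.

Consequently $\Phi$ induces an isomorphism $K_1^p\to K_2^p$ and extends semilinearly to $\Der K_1\to\Der K_2$. Taking $p$-th roots, we extend the former to an isomorphism $\phi:K_1\to K_2$. Then $\Psi=(\phi^\sharp)^{-1}\Phi$ is a $K_1^p$-linear automorphism of $\Der K_1$. By Proposition 4, $1\otimes\Psi$ preserves $W_{(0)}$. Applied to $f\otimes D-1\otimes fD$, this says that $\Psi$ is $K_1$-linear. Now \eqref{leib} gives $\Psi(D)(f)=D(f)$, so $\Psi$ is the identity.
\end{proof}

\begin{corollary}
Affine domains $A$ of admissible dimension with $\tilde A=A$ are distinguished from one another by their Lie algebras. This class contains all normal ones. For $p=0$ it contains all positively graded ones with $A_0=k$ and depth $\ge2$ at the irrelevant ideal.
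\end{corollary}

\begin{proof}
Use Theorem 1 and Proposition 2. In the graded case the Euler derivation shows that $I_A$ contains the irrelevant ideal.
\end{proof}

\section{Reconstruction of the semigroup}

We need some remarks on initial forms. A homomorphism $d$ from $G$ to a totally ordered abelian group grades $k[G]$. It defines a valuation $\nu_d$ on the quotient field $K$, which assigns to a Laurent polynomial its lowest degree. The associated graded ring $\gr K$ is the ring of homogeneous fractions of $k[G]$.

Write a derivation of $K$ as $D=\sum f_jD_{v_j}$, where the $v_j$ are dual to a basis of $G$. Its order is
\[
\nu_d(D)=\min_j\nu_d(f_j)=\min_{f\ne0}\,\bigl(\nu_d(Df)-\nu_d(f)\bigr).
\]
Its initial form, obtained by keeping the terms of this order, is the derivation of $\gr K$ induced by $D$. Both depend only on the valued field. So an isomorphism $\phi:K_1\to K_2$ with $\nu_{d_2}\phi=\nu_{d_1}$ induces a homogeneous isomorphism $\gr\phi$, which is compatible with initial forms of functions and of derivations. If $\phi$ maps a graded space of Laurent polynomials, or of derivations of $k[G_1]$, onto another such space, then so does $\gr\phi$.

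We also use a theorem of Borel and Tits \cite[Theorem C.2.3]{CGP}. In a smooth connected affine algebraic group over an arbitrary field, any two maximal split tori are conjugate by a rational point.

\begin{proposition}
For $i=1,2$ let $A_i=k[S_i]$, $G_i=G(S_i)$, and let $L_i$ be a $G_i$-graded $A_i$-submodule of $\T(S_i)$. If $p=0$, assume $L_i=0$. Suppose that $\phi:A_1\to A_2$ is an isomorphism with $\phi^\sharp L_1=L_2$. Then there is an isomorphism $\gamma:G_1\to G_2$ with $\gamma S_1=S_2$ and $\gamma^\sharp L_1=L_2$.
\end{proposition}

\begin{proof}
We may assume that $k$ is algebraically closed. We omit the sign $\sharp$, and call an isomorphism \emph{good} if it maps $A_1$ onto $A_2$ and $L_1$ onto $L_2$. A good isomorphism extends to the normalizations $R_i=k[\bar S_i]$. Put $X_i=\Spec R_i$, and let $U_i$ be the group of units of $\bar S_i$.

\smallskip
\emph{Step 1: a common grading.} Those torus-invariant prime divisors of $X_i$ that are principal have monomial equations. Call these $y_1,\dots,y_{m_1}$ on $X_1$ and $y'_1,\dots,y'_{m_2}$ on $X_2$. They give decompositions $\bar S_i=U_i\oplus\N^{m_i}\oplus Q_i$ with $Q_i$ positive or zero. The intersection of the other invariant prime divisors is $Z_i=\Spec k[U_i\oplus\N^{m_i}]$.

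In fact $Z_i$ is the intersection of \emph{all} non-principal prime divisors. To see this, let $x\in Z_i$ and let $\Delta$ be a prime divisor not containing $x$. It is linearly equivalent to an invariant divisor, which is then principal near $x$. By Nakayama's lemma a local equation can be chosen monomial. So $\Delta$ is linearly equivalent to a combination of invariant prime divisors not containing $x$, and these are principal.

Thus $\phi$ matches $Z_1$ with $Z_2$. If $Z_1\ne X_1$, choose a component of the exceptional divisor of the normalized blow-up of $Z_1$ that dominates $Z_1$. Transport it to $X_2$ by $\phi$. The tori are connected, so the two resulting valuations are torus-invariant. They are therefore of the form $\nu_{d_i}$, where $d_i:G_i\to\Z$ vanishes on $U_i\oplus\N^{m_i}$ and is positive on $Q_i\setminus\{0\}$. If $Z_1=X_1$, put $d_i=0$.

Replace $\phi$ by $\gr\phi$. It is good and homogeneous for the $d_i$, so it maps $k[U_1][y]$ onto $k[U_2][y']$. The units of these rings are the nonzero scalar multiples of the $t^u$ with $u\in U_i$. After composing $\phi$ with an element of the torus, we may identify $U_1=U_2=U$ and assume that $\phi$ is the identity on $k[U]$.

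Choose $N\ge1$, divisible by $p$ if $p>0$, such that $NU$ is contained in both $S_i$. Let $F_0\subseteq F$ be the quotient fields of $k[NU]\subseteq k[U]$. Then $L_i$ is a $k[NU]$-module of $k[NU]$-linear operators, and $F_0R_i=FR_i$. The quotients $k[G_i]/A_i$ and $\Der k[G_i]/L_i$ are free over $k[NU]$. Hence
\begin{equation}\label{sat}
A_i=F_0A_i\cap k[G_i],\qquad L_i=F_0L_i\cap\Der k[G_i].
\end{equation}

\smallskip
\emph{Step 2: removing constant terms.} Let $f_j\in k[U]$ be the constant term of $\phi(y_j)$ as a polynomial in $y'$. Let $\tau$ be the automorphism of $R_1$ that fixes $k[U\oplus Q_1]$ and sends $y_j$ to $y_j-f_j$. Then $\phi\tau$ maps the ideal $(y)$ onto $(y')$. Writing $e_1,e_2$ for the total degrees in $y,y'$, we get
\begin{equation}\label{val}
\nu_{e_2}\phi=\nu_{e_1}\tau^{-1}.
\end{equation}
We claim that $\tau$ preserves $A_1$ and $L_1$. The argument is modelled on Hironaka's use of Hilbert functions to detect translations preserving a cone.

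If $f_j\ne0$, the prime element $\phi(y_j)$ does not vanish identically on the closed orbit $\Spec k[U]$ of $X_2$. Its divisor is therefore not invariant. So it meets the open orbit, where all elements of $L_2$ are regular. Hence the elements of $L_1$ have no pole along $y_j=0$. Thus $L_1\subseteq\Der R'$, where $R'$ arises from $R_1$ by inverting the monomials of $Q_1$ and those $y_j$ with $f_j=0$. The automorphism $\tau$ acts on $R'$ and on $\Der R'$. It changes an $e_1$-homogeneous element only by terms of lower $e_1$-degree, and so does $\tau^{-1}$.

Let $P$ be a $d_1$-homogeneous component of $F_0A_1$ or of $F_0L_1$, and let $P'=\phi P$. Grade $P$ by $e_1$ and $P'$ by $e_2$. The pieces are finite-dimensional over $F_0$ and vanish in sufficiently negative degrees. This is clear for functions, and it follows for derivations by evaluating them on generators of $A_i$.

If $0\ne v\in P_{<b}$, then $\tau^{-1}v$ is nonzero and has only terms of degree $<b$. By \eqref{val}, the map
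\[
P_{<b}\longrightarrow P'/P'_{\ge b}
\]
induced by $\phi$ is injective. The same reasoning for $\phi^{-1}$ gives the opposite inequality of dimensions, so the map is bijective.

For $v\in P_b$ we can therefore find $w\in P_{<b}$ with $\phi(v+w)\in P'_{\ge b}$. Then $\tau^{-1}(v+w)$ has order at least $b$ by \eqref{val}. It also differs from $v$ only by terms of degree $<b$. So it equals $v$, and $\tau v=v+w\in P$. Hence $\tau$ preserves each finite-dimensional space $P_{\le b}$, and \eqref{sat} proves the claim.

The isomorphism $\phi\tau$ is thus good. It is homogeneous for the $d_i$ and respects the $\nu_{e_i}$, so it respects the $\nu_{d_i+e_i}$. Replace $\phi$ by the associated graded map of $\phi\tau$. Now $\phi$ is good, $k[U]$-linear, and homogeneous for gradings that vanish on $U$ and are positive on $\bar S_i\setminus U$.

\smallskip
\emph{Step 3: conjugating the tori.} Use $\phi$ to identify $FR_1$ with $\mathcal R=FR_2$. This is a finitely generated graded $F$-algebra whose components are finite-dimensional over $F_0$. Its graded $F$-automorphisms are the rational points of an affine algebraic group scheme over $F_0$. Let $\mathcal H$ be the subgroup scheme that preserves $F_0A_2$ and normalizes $F_0L_2$. It is closed, because these are conditions on subspaces of finite-dimensional graded components. Here we use that $F_0L_2$ consists of $F_0$-linear operators on $F_0A_2$.

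The gradings by $G_1/U$ and $G_2/U$ define split $F_0$-tori $T_1,T_2\subseteq\mathcal H$. The weight spaces of $T_i$ in $\mathcal R$ are the lines $Ft^s$ with $s\in\bar S_i$. The subgroup generated by $T_1$ and $T_2$ is smooth and connected \cite[Proposition 2.2]{Bo}. By the theorem of Borel and Tits there is $g\in\mathcal H(F_0)$ such that $gT_1g^{-1}$ commutes with $T_2$.

A weight space of $gT_1g^{-1}$ is then the sum of its intersections with the weight spaces of $T_2$. All these weight spaces are $F$-lines, so the two families coincide. Thus $\psi=g\phi$ is an $F$-isomorphism of the function fields with two properties. It maps $F_0A_1$ and $F_0L_1$ onto $F_0A_2$ and $F_0L_2$. And it matches the lines $Ft^\la$ according to an isomorphism $G_1/U\to G_2/U$.

\smallskip
\emph{Step 4: a monomial isomorphism.} Choose a total order on the group $G_2$, and let $\nu$ be the valuation defined by the identity of $G_2$. The homomorphism $\gamma(\la)=\nu(\psi t^\la)$ is the identity on $U$ and induces the above isomorphism modulo $U$. So it is an isomorphism $G_1\to G_2$.

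The $\psi t^\la$ have distinct values, whence $\nu\psi=\nu_\gamma$. The map $\gr\psi$ has the form $t^\la\mapsto c(\la)t^{\gamma\la}$ for a character $c:G_1\to k^*$. The initial form of an element of $F_0^*$ is a unit of $k[NU]$. So the initial forms of $F_0A_i$ and $F_0L_i$ span exactly $A_i$ and $L_i$. Therefore $\gr\psi$ is good, and so is $\gamma$.
\end{proof}

In characteristic 0 the Lie algebra also detects that a variety is toric.

\begin{proposition}
Let $p=0$, let $B$ be an affine domain, and let $\Phi:\T(S)\to\Der B$ be an isomorphism. Then there are an affine semigroup $S^*\subseteq\tilde S$ generating $G$, with $\T(S^*)=\T(S)$, and an isomorphism $\phi:k[S^*]\to B$ with $\Phi=\phi^\sharp$.
\end{proposition}

\begin{proof}
Take $\phi$ from Theorem 1. The algebra $\phi^{-1}(B)\subseteq k[\tilde S]$ has the same quotient field and the same derivations as $k[S]$. In particular it is stable under $H$, so it is spanned by monomials.
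\end{proof}

\begin{theorem}
Let $k$ be any field and let $S_1,S_2$ be affine semigroups, with $S_1$ of admissible rank. The following are equivalent:
\begin{itemize}
\item[\rm(a)] The Lie algebras $\T(S_1)$ and $\T(S_2)$ are isomorphic.
\item[\rm(b)] There is an isomorphism $\gamma:G(S_1)\to G(S_2)$ with $\gamma E_\la(S_1)=E_{\gamma\la}(S_2)$ for all $\la\in G(S_1)$.
\end{itemize}
Every such $\gamma$ maps $\tilde S_1$ onto $\tilde S_2$.
\end{theorem}

\begin{proof}
Proposition 1 shows that (b) implies (a), and Proposition 2 gives the last assertion. Assume (a). By Proposition 1 it suffices to find $\gamma$ with $\gamma^\sharp\T(S_1)=\T(S_2)$.

Let $p>0$. Theorem 1 gives an isomorphism $k[\tilde S_1]\to k[\tilde S_2]$ carrying $\T(S_1)$ onto $\T(S_2)$. By Proposition 2, $\T(S_i)$ is a graded $k[\tilde S_i]$-submodule of $\T(\tilde S_i)$. So Proposition 5 applies to the semigroups $\tilde S_i$ with $L_i=\T(S_i)$.

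Let $p=0$. Proposition 6 gives $S^*$ with $\T(S^*)=\T(S_1)$ and $k[S^*]\simeq k[S_2]$. Proposition 5 with $L_i=0$ gives $\gamma$ with $\gamma S^*=S_2$. Then $\gamma^\sharp\T(S_1)=\gamma^\sharp\T(S^*)=\T(S_2)$.
\end{proof}

\begin{corollary}
Let $p=0$, and let $B$ be any affine domain with $\Der B\simeq\T(S)$.
\begin{itemize}
\item[\rm(i)] If $S$ is not positive or is a product along a line, then $B\simeq k[S]$.
\item[\rm(ii)] If $k[S]$ and $B$ have depth $\ge2$ at all maximal ideals, then $B\simeq k[S]$. This applies if both are Cohen--Macaulay of dimension $\ge2$.
\item[\rm(iii)] If $k[S]$ and $B$ are Gorenstein, then $B\simeq k[S]$.
\item[\rm(iv)] If $S$ is as in neither case of {\rm(i)} and $\operatorname{depth}k[S]_\m\ge2$, then there are infinitely many pairwise non-isomorphic $B$.
\end{itemize}
\end{corollary}

\begin{proof}
By Proposition 6 we may take $B=k[S^*]$ with $\T(S^*)=\T(S)$. Then $\widetilde{S^*}=\tilde S$, and $S^*$ has saturation $\bar S$.

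(i) If $S$ is not positive, then neither is $S^*$. If $S=\N e\oplus S_0$, then $S^*$ contains a positive multiple of $e$. Repeated differentiation with respect to $t^e$ gives $I_B=B$. In both cases $S^*=\widetilde{S^*}=\tilde S=S$. (For products along a line compare the use of \cite{Sk} in \cite{CGM}.)

(ii) The same chain of equalities holds by Proposition 3.

(iii) By (i) and (ii) only numerical semigroups remain. Those with Gorenstein ring are distinguished from one another by their Lie algebras \cite[Corollary 2]{CGM}.

(iv) Put $A=k[S]$ and $B_l=k+\m^l$ for $l\ge2$. As $I_A=\m$, we have $\Der A\subseteq\Der B_l$. The depth condition gives $A:\m^l=A$, so Proposition 3 yields $\tilde B_l=A$. Hence $\Der B_l\subseteq\Der A$ by Proposition 2. The numbers $\dim\tilde B_l/B_l$ are distinct.
\end{proof}

The hypotheses that remain in Theorem 2 and Corollary 2(ii) are needed.

\begin{examples}
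(i) \emph{Theorems 1 and 2 fail for $(p,n)=(2,1),(3,1),(2,2)$.} For $b\geq1$ prime to $p$, let $S_b\subseteq\N$ be generated by $p$ and $b$. Then $k[S_b]=k[z,y]/(y^p-z^b)$. Every derivation kills $z=t^p$, so $\T(S_b)=k[S_b]\,\pa_y$. For $p=2,3$, the $k[z]$-basis $y^i\pa_y$, $0\le i<p$, has structure constants independent of $b$.

For $p=2$, the Lie algebra $\T(S_b\oplus S_b)$ has the $k[z_1,z_2]$-basis
\[
\pa_i,\qquad y_i\pa_j,\qquad y_i(y_1\pa_1+y_2\pa_2)\qquad(i,j=1,2),
\]
where $\pa_i=\pa/\pa y_i$. So it is $\mathfrak{pgl}_3\otimes k[z_1,z_2]$ for every $b$. In all three cases $\T(S)$ is free over $k[S]$, whence $\tilde S=S$. These semigroups are pairwise non-isomorphic.

\smallskip
(ii) \emph{For every $p>0$, infinitely many Cohen--Macaulay simplicial toric surfaces have the Lie algebra of the plane.} For $l\ge1$ let
\[
k[S_l]=k[y^p]+w^{lp}k[y,w].
\]
This ring is free over $k[y^p,w^{lp}]$. Its conductor $w^{lp}k[y,w]$ distinguishes the values of $l$. Every derivation of $k[y,w]$ preserves $k[S_l]$. For the converse, let $\la\in\Z^2\setminus\N^2$. Testing the elements $(i,j)\in S_l$ with $i\le1$, and those with $j\in\{lp,lp+1\}$, gives $E_\la(S_l)\supseteq E_\la(\N^2)$. Thus $\T(S_l)=\T(\N^2)$.

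\smallskip
(iii) \emph{For $p=0$ there are non-isomorphic Cohen--Macaulay surfaces with the same Lie algebra.} Let $z=u^{11}+u^4$, so that $1,u,\dots,u^{10}$ is a $k[z]$-basis of $k[u]$. Let $P_j$ be the $k[z]$-span of $1,\dots,u^j$. For $V=P_2$ and for $V=k[z]+k[z]u^2$ put
\[
A_V=k[z]+wV+w^2P_4+w^3k[u,w].
\]
Both rings are free of finite rank over $k[z,w]$. Both have normalization $k[u,w]$ and conductor $w^3k[u,w]$. They are not isomorphic, since $k[u,w]/A_V$ has length $24$, respectively $25$, at the generic point of its support.

A derivation of $A_V$ preserves $k[u,w]$ and the conductor. So it is a sum of homogeneous derivations $D=w^j(a\,w\pa_w+b\,\pa_u)$ of $A_V$, with $j\ge0$ and $a,b\in k[u]$. For $j\ge3$ there is no condition on $a$ and $b$. For $j=2$ the only condition is $bz'\in P_4$.

For $j\le1$, applying $D$ to $w$, $wu^2$ and $z$ shows that $q=ub$ satisfies $q\in P_6$ and $qz'\in P_3$. Write $q=\sum q_iu^i$ with $q_i\in k[z]$, and use $uz'=11z-7u^4$. The coefficient of $u^{10}$ in $qz'$ gives $q_0=0$. If $i\ge1$ were maximal with $q_i\ne0$, the coefficient of $u^{i+3}$ would be $-7q_i\ne0$. So $b=0$. The remaining condition is $a\in k[z]$ for $j=0$ and $a\in P_2$ for $j=1$. Hence $\Der A_V$ is the same for both choices of $V$.
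\end{examples}

\section{Automorphisms of the Lie algebra}

If $S$ has admissible rank, Theorem 1 identifies $\Aut\T(S)$ with the stabilizer of $\T(S)$ in $\Aut k[\tilde S]$. In characteristic 0 we can be more explicit. Let $\Gamma(S)$ be the group of all $\gamma\in\Aut G$ with $\gamma E_\la(S)=E_{\gamma\la}(S)$ for all $\la$. It contains $\Aut S$.

\begin{theorem}
Let $p=0$ and let $S$ be any affine semigroup. Every automorphism of $\T(S)$ has the form $\phi^\sharp\gamma^\sharp$ with $\phi\in\Aut k[S]$ and $\gamma\in\Gamma(S)$. The group $\Aut k[S]$ embeds in $\Aut\T(S)$ with finite index $[\Gamma(S):\Aut S]$. This index is $1$ if $\tilde S=S$ or $S$ has rank $1$, and in particular if $k[S]$ is Cohen--Macaulay.
\end{theorem}

\begin{proof}
By Proposition 6, a given automorphism is $\psi^\sharp$ for an isomorphism $\psi:k[S^*]\to k[S]$, where $\T(S^*)=\T(S)$. Proposition 5 gives $\gamma\in\Aut G$ with $\gamma S^*=S$. Then $\gamma\in\Gamma(S)$ by Proposition 1, and $\phi=\psi\gamma^{-1}$ is an automorphism of $k[S]$.

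By the uniqueness in Theorem 1, the map $\phi\mapsto\phi^\sharp$ is injective, and $\gamma^\sharp$ lies in its image exactly when $\gamma S=S$. This gives the index. The group $\Gamma(S)$ preserves $\tilde S$, so it equals $\Aut S$ if $\tilde S=S$. Otherwise $S$ is positive by Proposition 3. Then $\Gamma(S)\subseteq\Aut\bar S$ is finite, and it is trivial in rank $1$.
\end{proof}

\section{Derivations of the Lie algebra}

Since Theorem 1 holds over every field, it can be applied to the exponential of a derivation.

\begin{theorem}
Let $p=0$ and let $S$ be any affine semigroup. Then all derivations of $\T(S)$ are inner.
\end{theorem}

\begin{proof}
Let $\Delta$ be a derivation, and regard each $\la\in G$ as a linear form on $H$. The components $\Delta_\la:H\to\T_\la$ of $\Delta|_H$ satisfy $\la(h)\Delta_\la(h')=\la(h')\Delta_\la(h)$. For $\la\ne0$ this means that $\Delta_\la(h)=\la(h)Y_\la$ with $Y_\la\in\T_\la$. Only finitely many $Y_\la$ are nonzero. After adding $\ad\sum Y_\la$ to $\Delta$, we have $\Delta H\subseteq H$.

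For $D\in\T_\la$ and $h\in H$ we then get
\[
(\la(h)-\ad h)\,\Delta D=\la(\Delta h)\,D.
\]
The left side has no component in $\T_\la$, so both sides vanish. Hence $\Delta\T_\la\subseteq\T_\la$. Since $\T_\la\ne0$ for all $\la\in S$, we also obtain $\Delta H=0$.

Put $k'=k((z))$. The spaces $\T_\la$ are finite-dimensional, so $\exp(z\Delta)$ is an automorphism of $\T(S)\otimes k'=\Der_{k'}k'[S]$. It fixes $H$. By Theorem 1 it is induced by an automorphism of $k'[\tilde S]$ commuting with $H$. Such an automorphism has the form $t^\la\mapsto c(\la)t^\la$ for a homomorphism $c:G\to k'^*$. Thus $\exp(z\Delta)$ acts on $\T_\la$ as the scalar $c(\la)$.

It follows that $c(\la)\in1+zk[[z]]$ for $\la\in S$, and hence for all $\la\in G$. The coefficient $v(\la)$ of $z$ in $c(\la)$ is additive in $\la$, and $\Delta$ acts on $\T_\la$ as $v(\la)$. So $\Delta=\ad D_v$.
\end{proof}

\begin{thebibliography}{CGM}
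\bibitem[Bo]{Bo} A. Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.
\bibitem[CGM]{CGM} A. Campillo, J. Grabowski, G. M\"uller, Derivation algebras of toric varieties, Compositio Math. 116 (1999), 119--132; arXiv:alg-geom/9703014.
\bibitem[CGP]{CGP} B. Conrad, O. Gabber, G. Prasad, \emph{Pseudo-reductive groups}, 2nd ed., Cambridge University Press, 2015.
\bibitem[DLR]{DLR} R. D\'iaz, A. Liendo, A. Regeta, On the characterization of affine toric varieties by their automorphism group, arXiv:2308.08040.
\bibitem[Gr]{Gr} J. Grabowski, Isomorphisms and ideals of the Lie algebras of vector fields, Invent. Math. 50 (1978), 13--33.
\bibitem[Gu]{Gu} J. Gubeladze, The isomorphism problem for commutative monoid rings, J. Pure Appl. Algebra 129 (1998), 35--65.
\bibitem[HM]{HM} H. Hauser, G. M\"uller, Affine varieties and Lie algebras of vector fields, Manuscripta Math. 80 (1993), 309--337.
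\bibitem[Se1]{Se1} A. Seidenberg, Derivations and integral closure, Pacific J. Math. 16 (1966), 167--173.
\bibitem[Se2]{Se2} A. Seidenberg, Differential ideals in rings of finitely generated type, Amer. J. Math. 89 (1967), 22--42.
\bibitem[Si]{Si} T. Siebert, Lie algebras of derivations and affine algebraic geometry over fields of characteristic 0, Math. Ann. 305 (1996), 271--286.
\bibitem[Sk]{Sk} S. M. Skryabin, Regular Lie rings of derivations, Vestnik Moskov. Univ. Ser. I Mat. Mekh. (1988), no. 3, 59--62.
\bibitem[SF]{SF} H. Strade, R. Farnsteiner, \emph{Modular Lie algebras and their representations}, Marcel Dekker, 1988.
\bibitem[Wa]{Wa} W. C. Waterhouse, Automorphisms and twisted forms of generalized Witt Lie algebras, Trans. Amer. Math. Soc. 327 (1991), 185--200.
\end{thebibliography}
\end{document}
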